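# Short Proofs for Steiner Structures and Optimal $q$-Covering Designs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Etzion and Vardy proved that a Steiner structure $S_2[2,k,n]$ yields a Steiner system $S(3,2^k,2^n)$. A four-sentence proof is given, which shortens the known proofs but uses the same construction. Their results on optimal $q$-covering designs are simplified more substantially. The value of $\mathcal{C}_q(n,k,1)$ is obtained from a single recursion. The case analysis for $\mathcal{C}_2(5,3,2)=27$ is replaced by a short count, which gives the Eisfeld–Metsch value of $\mathcal{C}_q(5,3,2)$ for every $q$.

## 1 Introduction

Let $q$ be a prime power, and write $\mathcal{G}_q(n,k)$ for the Grassmannian of $k$-dimensional subspaces of $\mathbb{F}_q^n$. Designs in the Grassmannian have long been studied in finite geometry, and they received new attention after the work of Koetter and Kschischang [10] on network coding. We use the terminology of Etzion and Vardy [8].

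A set $\mathbb{S}\subseteq\mathcal{G}_q(n,k)$ is a *$q$-covering design* $C_q[n,k,r]$ if every $r$-dimensional subspace lies in a member of $\mathbb{S}$. It is a *Steiner structure* $S_q[r,k,n]$ if this member is always unique.

A set $\mathbb{S}\subseteq\mathcal{G}_q(n,r)$ is a *$q$-Turán design* $T_q[n,k,r]$ if every $k$-dimensional subspace contains a member of $\mathbb{S}$.

The least possible sizes of a $C_q[n,k,r]$ and of a $T_q[n,k,r]$ are denoted by $\mathcal{C}_q(n,k,r)$ and $\mathcal{T}_q(n,k,r)$.

We take the main theorem of [8] to be its Theorem 4, which derives a Steiner system from a binary Steiner structure. Our aim is to prove this theorem, and all the exact covering numbers of [8], as simply as possible. For the main theorem the gain is small. Its simplest earlier proof known to us, by Zumbrägel [12], is already short. Ours has fewer steps, but it falls short of being an essentially different proof. The real simplifications concern the covering numbers, in Theorems 2 and 4 below. No proof in this paper depends on a cited result.

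Section 2 recalls the duality between the two kinds of designs. Section 3 proves the main theorem. Section 4 determines the covering numbers for $r=1$ and for $k=n-1$, and Section 5 determines $\mathcal{C}_q(5,3,2)$. Section 6 closes with two problems.

## 2 Duality between the Designs

The following standard fact (see [8, Theorem 1]) lets us work with whichever design is more convenient.

**Lemma 1.** $\mathcal{C}_q(n,k,r)=\mathcal{T}_q(n,n-r,n-k)$.

*Proof.* The map $A\mapsto A^\perp$ is an involution on the subspaces of $\mathbb{F}_q^n$ which reverses inclusion and sends dimension $d$ to dimension $n-d$. Hence it interchanges the designs $C_q[n,k,r]$ and $T_q[n,n-r,n-k]$. $\square$

## 3 On Steiner Systems from Steiner Structures

A family of $k$-subsets of an $n$-set, called *blocks*, is a *Steiner system* $S(r,k,n)$ if any $r$ distinct elements lie in a unique block.

**Theorem 1** ([8, Theorem 4]). *The cosets of the members of a Steiner structure $S_2[2,k,n]$ are the blocks of a Steiner system $S(3,2^k,2^n)$ on $\mathbb{F}_2^n$.*

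*Proof.* Let $\mathbb{S}$ be the structure and let $x,y,z\in\mathbb{F}_2^n$ be distinct. They lie in one coset of a subspace $P$ if and only if $P$ contains $y-x$ and $z-x$. These two vectors are nonzero and distinct, hence independent over $\mathbb{F}_2$, so exactly one $P\in\mathbb{S}$ contains both. Thus the $2^k$-set $x+P$ is the unique block containing $x,y,z$. $\square$

The construction is that of [8]. There, uniqueness of the block is deduced by counting the members of $\mathbb{S}$, their cosets, and the blocks of an $S(3,2^k,2^n)$. Zumbrägel [12, Section 4] had already removed the counting, in a more general setting. He passes from subspace designs to affine designs by a translation bijection, and from affine designs to classical ones. The proof above does without the bijection and the intermediate design, but it rests on the same translation principle.

Nontrivial structures to which the theorem applies are now known. The $S_2[2,3,13]$ of [4] gives an $S(3,8,8192)$.

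## 4 Two Families of Optimal $q$-Covering Designs

The next theorem is Corollary 4 of [8]. As noted in [7], it was first proved by Beutelspacher [2]. The proofs in [8] and in Khare [9] combine three constructions: spreads, partitions with one larger part, and a spread lifted from a smaller space. We use one construction for all parameters. It is the usual partition by graphs of field multiplications [1, 5], except that the linear map in it is no longer required to be injective.

**Theorem 2.** *For $1\le k\le n$ we have $\mathcal{C}_q(n,k,1)=\left\lceil\frac{q^n-1}{q^k-1}\right\rceil$.*

*Proof.* Counting nonzero vectors gives the lower bound. For the upper bound we fix $k$ and use induction on $n$, the case $n=k$ being trivial.

Let $m=n-k\ge1$, identify $\mathbb{F}_q^n$ with $\mathbb{F}_q^k\times\mathbb{F}_{q^m}$, and choose an $\mathbb{F}_q$-linear map $\varphi:\mathbb{F}_q^k\to\mathbb{F}_{q^m}$ of rank $\min(k,m)$. The $q^m$ subspaces

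$$P_a=\{(x,a\varphi(x)) : x\in\mathbb{F}_q^k\},\qquad a\in\mathbb{F}_{q^m},$$

have dimension $k$. They cover every vector $(x,y)$ with $\varphi(x)\ne0$, as we see by taking $a=y/\varphi(x)$.

The other vectors form the subspace $\ker\varphi\times\mathbb{F}_{q^m}$, of dimension $\max(k,m)<n$. It can be covered by $\lceil (q^m-1)/(q^k-1)\rceil$ subspaces of dimension $k$: by itself if $m\le k$, and by induction otherwise. Therefore

$$\mathcal{C}_q(n,k,1)\le q^m+\left\lceil\frac{q^m-1}{q^k-1}\right\rceil=\left\lceil\frac{q^n-1}{q^k-1}\right\rceil. \qquad\square$$

The second family goes back to Bose and Burton [3] and is included for completeness. The proof is the maximality argument of [8, Theorem 7], with subspaces counted in place of vectors.

**Theorem 3.** *For $1\le k\le n$ we have $\mathcal{T}_q(n,k,1)=\frac{q^{n-k+1}-1}{q-1}$.*

*Proof.* A subspace of dimension $n-k+1$ meets every $k$-dimensional subspace nontrivially, so its one-dimensional subspaces form a design of the stated size.

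Conversely, let $\mathbb{S}$ be a $T_q[n,k,1]$, and let $Q$ be a maximal subspace containing no member of $\mathbb{S}$. Its dimension $\ell$ is at most $k-1$. There are $(q^{n-\ell}-1)/(q-1)$ subspaces of dimension $\ell+1$ through $Q$, and each contains a member of $\mathbb{S}$. Any two of these subspaces intersect in $Q$, so these members are distinct. $\square$

Lemma 1 now gives the following.

**Corollary 1.** *For $1\le r\le n-1$ we have $\mathcal{C}_q(n,n-1,r)=\frac{q^{r+1}-1}{q-1}$.*

## 5 A Covering Number in Dimension Five

The longest argument in [8] is the proof of its Lemma 5, that $\mathcal{C}_2(5,3,2)\ge27$. The value for every $q$ is a case of an earlier theorem of Eisfeld and Metsch [6], whose proof is described in [11] as a tour de force. Their theorem also treats higher dimensions and identifies the extremal designs. We prove only the value in dimension five.

Subspaces of $\mathbb{F}_q^5$ of dimensions $1,2,3,4$ are called *points*, *lines*, *planes* and *solids*. Two subspaces *meet* if they share a point, and are *disjoint* otherwise. Put $\theta=q^2+q+1$. We use the following standard counts.

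- There are $N=q^4+q^3+q^2+q+1$ solids. A line lies in $\theta$ of them, and a plane in $q+1$.
- A solid contains $(q+1)(q^2+1)$ planes. Of these, $\theta$ pass through each of its points and $q+1$ through each of its lines. Each of its lines lies in $q^2$ further planes.

**Theorem 4.** $\mathcal{C}_q(5,3,2)=\mathcal{T}_q(5,3,2)=q^4+2q^2+q+1$.

*Proof.* The first equality is Lemma 1.

For the upper bound we use the known construction [6, 8]. Fix a solid $W$, a point $p$ of $W$, and, by Theorem 2, $q^2+1$ lines of $W$ covering its points. Take the $\theta$ planes of $W$ through $p$, and the $q^2(q^2+1)$ planes which intersect $W$ in one of the chosen lines. A line of $W$ lies in a plane of the first kind. Any other line meets a chosen line, and spans with it a plane of the second kind. This is a covering of the stated size.

For the lower bound, suppose that $\mathbb{S}$ is a set of $b\le q^4+2q^2+q$ lines such that every plane contains one of them. Let $\eta(H)$ be the number of lines of $\mathbb{S}$ in the solid $H$. The average of $\eta$ is $b\theta/N$, which is less than $q^2+2$ because

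$$(q^2+2)N-(q^4+2q^2+q)\theta=q+2>0.$$

Hence some solid $Z$ has $\eta(Z)\le q^2+1$. Each line of $Z$ lies in only $q+1$ of the $(q+1)(q^2+1)$ planes of $Z$. It follows that $\eta(Z)=q^2+1$ and that each plane of $Z$ contains exactly one line of $\mathbb{S}$. In particular, the lines of $\mathbb{S}$ in $Z$ are pairwise disjoint.

Fewer than $(q^2+1)^2$ lines of $\mathbb{S}$ remain, and each meets $Z$ in a single point. Therefore some line $Q\in\mathbb{S}$ in $Z$ meets only $\sigma\le q^2$ other lines of $\mathbb{S}$. None of these $\sigma$ lines lies in $Z$. Let $\lambda(H)$ be the number of them which lie in the solid $H$.

**Claim.** *Every solid $H\ne Z$ through $Q$ satisfies $\eta(H)\ge q^2+1+\min(q,\lambda(H))$.*

Suppose first that some point $x$ of $H$ is on none of the lines of $\mathbb{S}$ in $H$. Each of the $\theta$ planes of $H$ through $x$ is then spanned by $x$ and a line of $\mathbb{S}$. These lines are distinct, so $\eta(H)\ge\theta=q^2+1+q$.

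Otherwise, through each of the $q^2$ points of the plane $H\cap Z$ which are not on $Q$, choose a line of $\mathbb{S}$ in $H$. Since $Q$ is the only line of $\mathbb{S}$ in that plane, each chosen line meets $Z$ only in the point for which it was chosen. So these $q^2$ lines are distinct and disjoint from $Q$. Adding $Q$ and the $\lambda(H)$ lines which meet it gives $\eta(H)\ge q^2+1+\lambda(H)$. This proves the claim.

We now sum $\eta(H)$ over the $\theta$ solids through $Q$. The line $Q$ is counted $\theta$ times. Each of the $\sigma$ lines spans a plane with $Q$, and so is counted $q+1$ times. Every other line spans a solid with $Q$, and is counted once. Thus

$$\sum_{H\supset Q}\eta(H)=\theta+(b-1)+q\sigma. \tag{1}$$

Next, divide the solids $H\ne Z$ through $Q$ into $q+1$ classes according to the plane $H\cap Z$. Each of the $\sigma$ lines lies in exactly one solid of each class, namely its span with that plane. So in each class the numbers $\lambda(H)$ add up to $\sigma$, and the numbers $\min(q,\lambda(H))$ add up to at least $\min(q,\sigma)$. By the claim and $\eta(Z)=q^2+1$,

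$$\sum_{H\supset Q}\eta(H)\ge\theta(q^2+1)+(q+1)\min(q,\sigma). \tag{2}$$

Comparing (1) and (2) gives

$$b\ge\theta q^2+1+(q+1)\min(q,\sigma)-q\sigma .$$

The function $(q+1)\min(q,\sigma)-q\sigma$ is concave in $\sigma$. It equals $0$ at $\sigma=0$ and $q^2+q-q^3<0$ at $\sigma=q^2$, so the latter is its minimum on $[0,q^2]$. Hence

$$b\ge\theta q^2+1+q^2+q-q^3=q^4+2q^2+q+1,$$

a contradiction. $\square$

**Corollary 2** ([8, Corollary 10]). $\mathcal{C}_2(5,3,2)=27$.

The choice of $Z$ and $Q$ is dual to the opening of the proof in [8], and our claim merges Claims 1 and 2 of that proof and extends them to all $q$. The summation by classes replaces its Claim 3 and its four final cases.

## 6 Conclusion and Open Problems

The main theorem of [8] and its exact covering numbers were proved from first principles. For Theorem 1 the improvement is one of presentation. For Theorem 2 one construction replaces three, and for Theorem 4 an argument shorter than the binary one in [8] covers every finite field. These comparisons are with the proofs in [8, 9, 12]. We have not examined the original proofs in [2, 6], and there may be overlap with them. Two problems suggest themselves.

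- Eisfeld and Metsch [6] determined $\mathcal{T}_q(2s+1,s+1,2)$ for every $s\ge2$. Does the count of Section 5 extend to a short proof of their whole theorem?

- According to [11], Metsch has an unpublished proof that $\mathcal{T}_q(6,3,2)=q^6+2q^4+2q^3+2q^2+q$ for large $q$. Can a local inequality like our claim determine this number for every $q$?
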